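\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claimA}{Claim 1}
\newtheorem*{claimB}{Claim 2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Aa}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Uu}{\mathbb U}
\newcommand{\Oo}{\mathcal O}
\newcommand{\G}{\Gamma}
\newcommand{\kk}{\mathbf k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\std}[1]{\widehat{#1}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
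\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\trop}{trop}
\newcommand{\summary}[1]{{\small\noindent\textbf{Summary.} #1\par\medskip}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \textit{#2.}}

\title{Retractions of stable completions by flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a quasi-projective variety over a valued field. Hrushovski and Loeser constructed a pro-definable deformation retraction of the stable completion $\widehat V$ onto a piecewise linear skeleton, by concatenating homotopies of several kinds. We show that the retraction can be taken to be a flow: it runs over the single interval $[0,\infty]$, satisfies $h_s\circ h_t=h_{\min(s,t)}$, and is monotone on every homogeneous polynomial. When $V$ is projective of pure dimension $n$, the flow lifts the toric flow along a finite morphism $V\to\mathbb P^n$, and the skeleton is the preimage of the toric simplex. We also answer their question on base sets containing imaginaries. Their theorem holds over a base set exactly when that set is algebraic over its field elements and lattices, while for closed sets and continuous functions it holds over every base set.
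\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The simplest deformation retraction of non-archimedean geometry takes projective space to its simplex of Gauss points. A point is replaced by the generic point of a polydisc around it, and the polydisc grows until it reaches the origin in each coordinate. This motion is much more than a homotopy. It is a \emph{flow}: if time runs from $\infty$ to $0$, then $h_s\circ h_t=h_{\min(s,t)}$. It is also \emph{monotone}: the absolute value of a function never decreases along a trajectory. Berkovich \cite[Theorem 5.2]{B2} obtained retractions with both properties on generic fibers of non-degenerate poly-stable formal schemes, and Thuillier \cite{T} gave a similar construction for toroidal embeddings. Both start from a good model, which is not available in general.

Hrushovski and Loeser dispensed with models. Their main theorem \cite[Theorem 11.1.1]{HL} concerns a definable subset $X$ of $V\times\G_\infty^\ell$, with $V$ quasi-projective, and the space $\std X$ of stably dominated types on $X$. It provides a deformation retraction of $\std X$ onto a piecewise linear set, preserving finitely many given definable functions to $\G_\infty$. In dimension $n$, the time interval is glued from up to $3n-2$ copies of $[0,\infty]$; a reduction to one copy is sketched in the smooth, definably compact case \cite[Remarks 11.6.1 and 12.2.3]{HL}. Neither the flow law nor monotonicity is obtained. Moreover, the base set must consist of elements of the field and of the value group, and it is asked in \cite[\S13.3]{HL} whether it may be arbitrary.

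Among later results, Hils, Hrushovski and Simon \cite{HHS} constructed equivariant retractions for semiabelian varieties and certain stably dominated groups. Welliaveetil \cite{W} constructed retractions compatible with a morphism, again on glued intervals. Preimages of the toric skeleton under quasi-finite maps are known to be piecewise linear, by work of Ducros \cite{D} continued in \cite{DHLY} and \cite{DT}. Such a preimage is in general not a deformation retract.

Our main result, Theorem \ref{main}, is that the Hrushovski--Loeser retraction can always be chosen to be a monotone flow on the standard interval $[0,\infty]$, with all the additional properties listed in their theorem. No assumption is made on the singularities or on the valued field. The geometric statement behind it is Theorem \ref{proj}: every projective variety of pure dimension $n$ admits a finite morphism to $\Pp^n$ along which the toric flow lifts, once the coordinates are given suitable speeds.

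The main theorem also settles the question on base sets. For a definably closed set $A$, let $A^\circ$ be the part of $A$ which is algebraic over the field elements and lattices of $A$. We prove that a definable function on $V$ is preserved by some $A$-definable retraction onto a skeleton if and only if it is $A^\circ$-definable. Thus the theorem of \cite{HL} holds in full over $A$ if and only if $A=A^\circ$ (Theorem \ref{sharp}). For closed sets and continuous functions it holds over every $A$. We keep the assumption of quasi-projectivity; we do not know whether flows exist without it.

Here is the plan of the paper, together with an outline of the proof.

Section \ref{s:prelim} collects the results we quote. In Section \ref{s:lift} we show that the toric flow lifts along a finite morphism as soon as the number of preimages never increases along a trajectory. Continuity, monotonicity and the flow law all follow from this counting condition.

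As in \cite{HL}, we then fiber the variety in curves. The motion in each fiber must be stopped before it passes a forward-branching ball, and this is done with a hypersurface meeting all such balls. In \cite{HL} that hypersurface is only generically finite over the base, which makes the inflation homotopy and the tropical homotopy necessary. The key point of Section \ref{s:branch} is that it can be chosen \emph{finite} over the base.

Section \ref{s:constr} contains the induction on dimension. It uses one monic polynomial at each stage, as in the classical triangulation of semi-algebraic sets. The device of rigidifying the skeleta of the fibers over a finite cover of the base is taken from \cite[\S6.4]{HL}. The fiber and the base move simultaneously, the base by so little that its motion goes unnoticed until the fiber motion has ended.

In Section \ref{s:imag} we descend to imaginary parameters. Averaging a homotopy over generic field parameters was proposed in \cite[\S13.3]{HL}. We show that our flow can be chosen generically independent of these parameters, so that its average is again a flow. Elements of the residue field are handled by monotonicity. The main theorem is stated and proved in Section \ref{s:main}, and Section \ref{s:berk} translates the result to Berkovich spaces.

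\section{Preliminaries}\label{s:prelim}

\summary{In \ref{ss:conv} we fix notation, define flows and state the results of \cite{HL} that we use. In \ref{ss:covers} we study the points lying above the generic type of a polydisc.}

\subsection{Conventions}\label{ss:conv}
We work in a large saturated model $\Uu$ of ACVF, with imaginaries, and follow the terminology of \cite{HL}. The field, valuation ring, maximal ideal, residue field and value group are $K$, $\Oo$, $\mathcal M$, $\kk$ and $\G$. Varieties are reduced, and are identified with their sets of $\Uu$-points. A valued field $F$ may be trivially valued; $\G(F)$ is the divisible hull of its value group. The valuation of a tuple is the least valuation of its entries. If $f$ is a form, that is, a homogeneous polynomial, and $x\in\Pp^N$, then $\val f(x)$ is computed on a representative of $x$ of valuation $0$.

We write $B(a,r)$ for the closed ball of valuative radius $r\in\G_\infty$ around $a$, and $p_B$ for the generic type of a closed polydisc $B$. We set $\eta_\gamma=p_{B(0,\gamma)}$, and call the points $\eta_{\gamma_1}\otimes\dots\otimes\eta_{\gamma_m}$ \emph{Gauss points}. A definable map $X\to\G_\infty$, or a pro-definable map $X\to\std Y$, has a canonical extension to $\std X$ \cite[\S3.8]{HL}, which we denote by the same letter. Continuity always refers to this extension.

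We freely use symmetry and transitivity of stably dominated types. Recall also that if such a type $p$ is $B$-definable, then $p|B$ implies $p|\acl(B\cup\G)$.

\begin{defn}
A \emph{flow} on a definable set $X$ is a continuous pro-definable map $h:[0,\infty]\times\std X\to\std X$ such that each $h_t$ is the canonical extension of its restriction to $X$, and
\[
h_\infty=\mathrm{Id},\qquad h_s\circ h_t=h_{\min(s,t)}.
\]
If $X$ lies in an affine (resp.\ projective) space, the flow is \emph{monotone} if $\val f(h_t(p))\le\val f(p)$ for all $t$, all $p$, and every polynomial (resp.\ form) $f$ over $\Uu$.
\end{defn}

A flow is a strong deformation retraction onto $h_0(\std X)$. If it is monotone, then $\val f(h_t(p))$ is a non-decreasing function of $t$.

\begin{fact}[\cite{HL}]\label{fact}\leavevmode
\begin{enumerate}
\item \textup{(\S3.7, \S4.2, Remark 9.1.2.)} The space $\std V$ is Hausdorff. A pro-definable subset of $\std V\times\G_\infty^r$ is definably compact if and only if it is closed and bounded. Continuous pro-definable maps preserve definable compactness. A definable set $Y\subset V$ is v+g-closed if and only if $\std Y$ is closed, and this is a definable condition in definable families.
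\item \textup{(Proposition 6.2.7, Remark 6.1.4.)} The points of an $F$-iso-definable $\G$-internal subset of $\std{\Pp^N}$ are separated by the valuations of finitely many forms over $F^\alg$. A continuous pro-definable injection of a definably compact set into $\G_\infty^r$ is a homeomorphism onto its image.
\item \textup{(Corollary 9.7.2, Lemma 9.7.3.)} A finite surjective morphism from a variety of pure dimension onto a normal variety induces an open map of stable completions. So does a projection $Y\times Y'\to Y$.
\item \textup{(Theorem 7.1.2, Lemma 7.4.4.)} The stable completions of the fibers of a relative curve form an iso-definable family. Let $C\to\Aa^1$ be a finite morphism of curves, and let $n(\beta)$ be the number of preimages of $p_\beta$. Then only finitely many closed balls $\beta$ satisfy $n(\beta')>n(\beta)$ for all closed balls $\beta'\supsetneq\beta$ close enough to $\beta$.
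\item \textup{(Lemma 2.7.6, Lemma 2.8.3 and its proof.)} For a valued field $F$ and $\gamma\in\G$, one has $\acl(F,\gamma)=\dcl(F^\alg,\gamma)$. A definable set with a finite-to-one definable map to $K^n$ is in definable bijection with a subset of some $K^{n'}$.
\item \textup{(Lemma 14.1.1, Proposition 14.1.2.)} Let $L$ be a maximally complete model with value group $\mathbb R$, and let $Y$ be an $L$-definable subset of a variety. Then $\std Y(L)$ is the Berkovich space $Y^\an$. It is compact if and only if $Y$ is bounded and v+g-closed.
\end{enumerate}
\end{fact}

\subsection{Covers}\label{ss:covers}
A \emph{cover} is a finite morphism $\phi:W\to\Aa^m$, with $W$ nonempty of pure dimension $m$. By Krull's theorem, its restriction over an affine subspace is again a cover. For $q\in\std{\Aa^m}$, we denote by $N_\phi(q)$ the number of points of $\std W$ above $q$. By Fact \ref{fact}(1) and (3), the function $N_\phi$ is lower semi-continuous. If $\phi$ and $q$ are defined over a model $M$, so is every point above $q$.

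\begin{lem}\label{orbits}
Let $\psi:Z\to\Aa^{m-1}\times\Aa^1$ be a finite-to-one definable map, $q\in\std{\Aa^{m-1}}$, and $b$ a closed ball, all defined over a model $M$. Let $a\models q|M$. The points above $q\otimes p_b$ correspond bijectively to the orbits of $\Aut(\Uu/M(a))$ on the set of points above $a\otimes p_b$. Corresponding points have the same restriction to $M$.
\end{lem}

\begin{proof}
Both sets are identified with the set of types over $M(a)$ of elements $x\in Z$ such that $\psi(x)=(a,z)$ with $z\models p_b|M(a)$.
\end{proof}

\begin{lem}\label{isodef}
Let $(\phi_\tau:Z_\tau\to\Aa^m)_{\tau\in T}$ be a definable family of finite-to-one maps, with $Z_\tau\subset\Aa^N$, and let $(B_\tau)$ be a definable family of closed polydiscs. The set of pairs $(\tau,p)$ with $p\in\std{Z_\tau}$ and $\phi_\tau(p)=p_{B_\tau}$ is iso-definable.
\end{lem}

\begin{proof}
We may replace $T$ by a definable set $T'$ mapping onto it. Indeed, the set attached to $T$ is a quotient of the one attached to $T'$, by an equivalence relation which is definable because equality of types can be tested above a single element of $T'$. So we may assume that $T$ lies in the field sort. After a partition of $T$, an affine change of coordinates and a restriction to a subspace, we may also assume $B_\tau=\Oo^m$.

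The case $m=0$ is clear. If $m=1$, then after stratifying $T$ the sets $Z_\tau$ lie in the fibers of a relative curve, and Fact \ref{fact}(4) applies. Let $m>1$. By the case $m=1$, the sets $Z'_\tau$ of pairs $(a,p)$ with $a\in\Aa^{m-1}$ and $\phi_\tau(p)=a\otimes p_\Oo$ form a definable family, finite-to-one over $\Aa^{m-1}$. By Fact \ref{fact}(5) we may place it in the field sort. By induction, the pairs $(\tau,q)$ with $q\in\std{Z'_\tau}$ above $p_{\Oo^{m-1}}$ form an iso-definable set. By Lemma \ref{orbits}, the canonical extension of $(a,p)\mapsto p$ maps it bijectively onto the set in the statement.
\end{proof}

\begin{lem}\label{generic}
Let $M$ be a model, and let $f$ be a polynomial whose tuple of coefficients $d$ has stably dominated type over $M$. There are polynomials $f_j$ over $M$, involving only monomials of $f$, such that $\val f(p)=\min_j\val f_j(p)$ whenever $p$ is defined over a model $M'\supset M$ over which $d$ is generic.
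\end{lem}

\begin{proof}
The generic valuation of linear forms in $d$ is an $M$-definable linear seminorm. By \cite[\S5.1]{HL}, the $M$-span of $d$ therefore has a basis $(d_j)$ such that $\val\sum\lambda_jd_j=\min\val\lambda_j$ whenever $d$ is generic over $M(\lambda)$. Write $f=\sum d_jf_j$. If $x\models p|M'(d)$, then $d$ is generic over $M'(x)$ by symmetry, and we take $\lambda_j=f_j(x)$.
\end{proof}

\section{Lifting the standard flow}\label{s:lift}

\summary{Standard flows are defined in \ref{ss:std}, and unbranched covers in \ref{ss:unbr}. In \ref{ss:cont} we prove that a standard flow lifts to a monotone flow on an unbranched cover.}

\subsection{Standard flows}\label{ss:std}
Let $F$ be a valued field. For $1\le i\le m$ fix a function $s_i(t)=a_it-\kappa_i$, where $a_i$ is a positive integer and $0\le\kappa_i\in\G(F)$. For $y\in\Oo^m$ and $t\in[0,\infty]$, put $r_i=\max(\val y_i,s_i(t))$, and let $\Phi_t(y)$ be the generic type of $\prod_iB(y_i,r_i)$. We call $\Phi$ a \emph{standard flow} over $F$.

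The type $\Phi_t(y)$ concentrates on the set
\[
B_t(y)=\{y':\ \val y'_i=\val y_i\ \text{ and }\ \val(y'_i-y_i)\ge s_i(t)\ \text{ for all }i\},
\]
and depends only on this set, which is a product of closed discs, circles and points. For fixed $t$ these sets partition $\Oo^m$, and the partition gets coarser as $t$ decreases. Hence $\Phi_s\circ\Phi_t=\Phi_s$ for $s\le t$. Also $\Phi_t\circ\Phi_s=\Phi_s$, since the generic type of a ball is invariant under the translations preserving it. If $f(y+Y)=\sum_\nu f_\nu(y)Y^\nu$, then
\[
\val f(\Phi_t(y))=\min_\nu\Big(\val f_\nu(y)+\sum_i\nu_ir_i\Big),
\]
where $0\cdot\infty=0$. The formula remains valid for $y\in\std{\Oo^m}$. So $\Phi$ is a monotone flow on $\Oo^m$, with final image the Gauss points. It commutes with multiplication by $\Oo^*$.

\subsection{Unbranched covers}\label{ss:unbr}

\begin{defn}
A cover $\phi:W\to\Aa^m$ is \emph{unbranched} for $\Phi$ if, for every $y\in\Oo^m$, the function $t\mapsto N_\phi(\Phi_t(y))$ is non-decreasing.
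\end{defn}

This condition refers to the branching of paths. It does not say that $\phi$ is \'etale.

\begin{lem}\label{paths}
Let $\phi$ be an unbranched cover over $F$, and set $X=\phi^{-1}(\Oo^m)$.
\begin{enumerate}
\item Let $y\in\Oo^m$, and let $p$ lie above $\Phi_{t_0}(y)$. There is a unique path $[0,t_0]\to\std X$ which lifts $t\mapsto\Phi_t(y)$ and takes the value $p$ at $t_0$. For $t_0=\infty$ and $p=x\in X$, we denote it by $t\mapsto h_t(x)$.
\item The map $h$ is $F$-pro-definable, and $h_t$ maps $\phi^{-1}(y)$ onto $\phi^{-1}(\Phi_t(y))$.
\item Every automorphism of $W$ over $\Aa^m$ commutes with $h$. If $\phi=\Pi\circ\pi$, where $\pi:W\to\Aa^m$ and $\Pi:\Aa^m\to\Aa^m$ are covers, then $\Pi$ is unbranched, and $\pi$ commutes with the two lifts.
\end{enumerate}
\end{lem}

\begin{proof}
For any cover $\phi$, consider
\[
\mathcal G_y(\phi)=\{(t,p)\in[0,\infty]\times\std W:\ \phi(p)=\Phi_t(y)\}.
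\]
This set is iso-definable by Lemma \ref{isodef}. It is finite over $[0,\infty]$, hence $\G$-internal, and it is closed and bounded. By Fact \ref{fact}(2) it embeds topologically in some $\G_\infty^r$. So there is a subdivision of $[0,\infty]$ such that, above each open piece, $\mathcal G_y(\phi)$ is a disjoint union of continuous sections, each of which extends to the closure of the piece. The projection to $[0,\infty]$ is open by Fact \ref{fact}(3). Thus each point $(t,p)$ is the limit of at least one section on the left if $t>0$, and of at least one on the right if $t<\infty$. It follows that $\phi$ is unbranched if and only if, for all $y$, the section on the left is always unique. This gives (1). Following sections to the right gives the surjectivity in (2).

By Lemma \ref{isodef} there is a degree $d$, independent of $y$ and $t$, such that the points above $\Phi_t(y)$ are separated by valuations of polynomials of degree $\le d$. A definable section of $\mathcal G_y(\phi)$ is piecewise continuous and has one-sided limits. So it is continuous if and only if these valuations are continuous along it, which is a definable condition. The path $t\mapsto h_t(x)$ is $F(x)$-definable by uniqueness. By compactness it is definable uniformly in $x$.

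For (3), the map $\mathcal G_y(\phi)\to\mathcal G_y(\Pi)$ is open and surjective. Two sections on the left of a point of the target would therefore give two sections on the left of any preimage. The commutation statements follow from uniqueness.
\end{proof}

\subsection{Continuity and monotonicity}\label{ss:cont}

\begin{prop}\label{flow}
In the situation of Lemma \ref{paths}, the canonical extension of $h$ is a monotone flow on $X$. Its final image is the set of points above the Gauss points of $\Oo^m$.
\end{prop}

We call it \emph{the flow of $\phi$}.

\begin{proof}
\step{1}{The flow law}
Let $p\in\std X$ be defined over a model $M\supset F$, and let $a\models p|M$. For $f$ over $M$ we have $\val f(h_t(p))=\val f(h_t(a))$ for all $t$. So $t\mapsto h_t(p)$ is continuous.

Now let $p=h_s(x)$, with $x$ and $s$ in $M$. For $t\ge s$ the point $h_t(p)$ stays in the finite fiber above $\Phi_s(\phi(x))$, so it equals $p$. The point $h_s(a)$ lies in the same fiber. It is therefore $M$-definable, whence $h_s(a)=h_s(p)=p$. For $t\le s$ we have $\Phi_t(\phi(a))=\Phi_t(\phi(x))$. Uniqueness of lifts gives $h_t(a)=h_t(x)$, that is, $h_t(p)=h_t(x)$. So the flow law holds on simple points, and hence on $\std X$. The description of the final image follows from this and Lemma \ref{paths}(2).

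\step{2}{Surjectivity on fibers}
Let $y\in\std{\Oo^m}$, and let $p'$ lie above $\Phi_t(y)$. We claim that $p'=h_t(p)$ for some $p$ above $y$. Let $M$ be a model over which these data are defined. Take $b\models y|M$ and $b'\models\Phi_t(b)|M(b)$, and choose $a'\models p'|M$ above $b'$. Then $\tp(a'/M(b)^\alg)$ defines a point above $\Phi_t(b)$. This point is $h_t(a)$ for some $a$ above $b$, and we take for $p$ the point defined by $\tp(a/M)$.

\step{3}{Reduction to real valuations}
By Fact \ref{fact}(1), it remains to prove the following for each degree $d$. For all $f$ of degree $\le d$ and all $\gamma\in\G$, the two sets
\[
\{(\lambda,x)\in\Oo\times X:\ \val f(h_{\val\lambda}(x))\ge\gamma\},\qquad
\{(\lambda,x)\in\Oo\times X:\ \val f(h_{\val\lambda}(x))\le\gamma\}
\]
are v+g-closed, and $\val f(h_t(x))\le\val f(x)$ for all $t$ and all $x\in X$.

The data $(W,\phi,(\kappa_i))$ belong to a $\varnothing$-definable family of unbranched covers. Indeed, finiteness is witnessed by integral equations, purity of dimension is a constructible condition, and being unbranched is definable by Lemma \ref{isodef}. The proof of Lemma \ref{paths} shows that $h$ is uniformly pro-definable in this family. By Fact \ref{fact}(1), the above assertion for all members of the family is a first order sentence. It suffices to check it in a maximally complete model $L$ with value group $\mathbb R$. By Fact \ref{fact}(6), we are reduced to proving continuity and monotonicity of $h$ on the compact space $[0,\infty]\times X^\an$, over $L$.

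\step{4}{Continuity}
Let $(s_i,p_i)\to(s,p)$ be a net such that $h_{s_i}(p_i)\to p'$. We must show that $p'=h_s(p)$. After passing to a subnet, the arcs $\{(t,h_t(p_i)):t\ge s_i\}$ converge, in the compact hyperspace of closed subsets, to a connected set. This set contains $(\infty,p)$ and $(s,p')$, and it lies in
\[
\mathcal G=\{(t,q):\ t\ge s,\ \phi(q)=\Phi_t(\phi(p))\}.
\]
By Step 2, $\mathcal G$ is a finite union of compact arcs $\{(t,h_t(q_j)):t\ge s\}$. By Step 1, the map $(t,q)\mapsto h_s(q)$ is constant on each of them, so it is locally constant on $\mathcal G$. Hence $h_s(p)=h_s(p')=p'$.

\step{5}{Monotonicity}
Let $x\in X(L)$ and $y=\phi(x)$. Then $B=B_t(y)^\an$ is an affinoid space whose only Shilov point is $\Phi_t(y)$. Its preimage is affinoid, finite over $B$, and of pure dimension $\dim B$. Its Shilov boundary is therefore $\phi^{-1}(\Phi_t(y))$, cf.\ \cite[\S2.4]{B1}. The map $h_t$ is a continuous retraction of $\phi^{-1}(B)$ onto this finite set. So its fiber through $x$ is open and closed, and is an affinoid space whose only Shilov point is $h_t(x)$. The maximum principle gives $\val f(h_t(x))\le\val f(x)$.
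\end{proof}

\section{Branching points in families of curves}\label{s:branch}

\summary{After two elementary lemmas in \ref{ss:homog}, we show in \ref{ss:monic} that all forward-branching balls in the fibers of a projection are met by one hypersurface which is finite over the base.}

\subsection{Homogeneous covers}\label{ss:homog}
Let $F$ be a perfect valued field and let $m\ge1$. A \emph{cone} is a closed subvariety of an affine space which is stable under an action of $\mathbb G_m$ with positive weights. On $\Aa^m$ we use the usual action. A cover $\pi:W\to\Aa^m$ is \emph{homogeneous of degree $d$} if $W$ is a cone and all coordinates of $\pi$ are homogeneous of degree $d>0$.

We write $(u,z)$ for the coordinates on $\Aa^{m-1}\times\Aa^1$, and set $o=(0,\dots,0,1)$. A form on $\Aa^m$ is called \emph{monic} if it does not vanish at $o$. Fix a homogeneous cover $\pi$ over $F$. Let $k$ be the largest cardinality of a fiber of $\pi$, and let $\Br(\pi)$ be the set of points with fewer than $k$ preimages.

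\begin{lem}\label{hensel}
The set $\Br(\pi)$ is a proper closed cone, defined over $F$. Let $\Delta$ be a form over $F$ vanishing on it, and let $\Omega=B(0,\omega)^m$ with $\omega\in\G(F)$. There exist an integer $C\ge1$, an element $\kappa\in\G(F)$, and a definable family of bijections $\pi^{-1}(v)\to\pi^{-1}(v')$, indexed by the pairs $v,v'\in\Omega$ such that
\[
\val(v-v')>C\val\Delta(v)+\kappa .
\]
\end{lem}

\begin{proof}
We work over $F^\alg$. Let $\rho$ be a sufficiently large power of the characteristic exponent. For $w$ regular on $W$ and $v$ generic, the coefficients of
\[
Q_w(v,T)=\prod_{x\in\pi^{-1}(v)}(T-w(x)^\rho)
\]
lie in $F^\alg(v)$ and are integral over $F^\alg[v]$, so they are polynomials in $v$. The image of $(\pi,w^\rho)$ is the hypersurface $Q_w=0$: both are closed, they agree generically, and all their components dominate $\Aa^m$. Hence no fiber of $\pi$ is larger than the generic one, and $\Br(\pi)$ is the common zero set of the discriminants $D_w$ of the $Q_w$. It is clearly invariant under scaling and under the Galois group. Where $D_w(v)\ne0$, the function $w^\rho$ identifies $\pi^{-1}(v)$ with the set of roots of $Q_w(v,T)$.

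By scaling we may assume $\Omega=\Oo^m$. Choose $w_1,\dots,w_r$ whose discriminants define $\Br(\pi)$, scaled so that the $Q_{w_i}$ have coefficients in $\Oo$. A power of $\Delta$ lies in the ideal generated by the $D_{w_i}$. So $2\min_i\val D_{w_i}\le C\val\Delta+\kappa$ on $\Oo^m$, for suitable $C$ and $\kappa$. Given $v$ and $v'$, take the first $i$ attaining the minimum at $v$. By Hensel's lemma, each root $\alpha$ of $Q_{w_i}(v,T)$ determines a unique root $\alpha'$ of $Q_{w_i}(v',T)$ with $\val(\alpha-\alpha')>\val D_{w_i}(v)$. The map $\alpha\mapsto\alpha'$ is injective, hence bijective.
\end{proof}

\begin{lem}\label{center}
Let $F_0$ be a subfield of $F$, and let $Y\subsetneq\Aa^m$ be a closed cone. There is a homogeneous cover $\theta:\Aa^m\to\Aa^m$ over $F_0$ such that $o\notin\Br(\theta)$ and $\theta^{-1}(o)\cap Y=\varnothing$.
\end{lem}

\begin{proof}
If $F_0$ is infinite or $m=1$, a linear automorphism will do. Otherwise, the points $u$ over $F_0^\alg$ with $(u,1)\in Y$ lie in a hypersurface over $F_0$, say of degree $\delta$. Choose powers $1=d_0,d_1,\dots,d_{m-1}=d$ of the characteristic with $d_i/d_{i-1}>\delta$. Choose binary forms $g_i$ of degree $d_i$ such that $g_i(T,1)$ is irreducible of degree $d_i$ over $F_0$, and set
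\[
\theta(u,z)=\big(g_1(u_1,z)^{d/d_1},\dots,g_{m-1}(u_{m-1},z)^{d/d_{m-1}},z^d\big).
\]
Every fiber has at most $\prod d_i$ points, with equality above $o$. If $\theta(u,z)=o$, then $z=1$, and $u_i$ has degree $>\delta$ over $F_0(u_1,\dots,u_{i-1})$ for each $i$. So $u$ is not on the hypersurface.
\end{proof}

\subsection{A monic hypersurface through the branching balls}\label{ss:monic}
For $u\in\Aa^{m-1}$ and a closed ball $\beta$, set $n(u,\beta)=N_\pi(u\otimes p_\beta)$. By Lemma \ref{isodef}, this is an $F$-definable function.

\begin{prop}\label{monic}
Let $\Delta$ be a monic form over $F$ which is divisible by $z$ and vanishes on $\Br(\pi)$. There is a monic form $P$ over $F$, divisible by $\Delta$, such that $n(u,\beta')\le n(u,\beta)$ whenever $\beta\subset\beta'$ are closed balls and $\beta'$ contains no root of $P(u,\cdot)$.
\end{prop}

\begin{proof}
Call $(u,\beta)$ \emph{bad} if $\beta$ contains no root of $\Delta(u,\cdot)$, and $n(u,\beta')>n(u,\beta)$ for all $\beta'\supsetneq\beta$ close enough to $\beta$. Since $r\mapsto n(u,B(z,r))$ is definable and lower semi-continuous, it suffices to find $P$ such that $P(u,\cdot)$ has a root in $\beta$ for every bad pair $(u,\beta)$. Bad pairs form an $F$-definable set, and a product of monic forms is monic. So, by compactness, it suffices to fix one bad pair and to find a monic form $R$ over $F$ such that $R(u,\cdot)$ has a root in $\beta$.

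The set of bad pairs is invariant under scaling by $K^*$. For each $u$ there are finitely many bad balls, by Fact \ref{fact}(4), and none of them contains $0$. In particular there are none for $u=0$.

\step{1}{Bounds}
Scale so that $\val(u,z)=0$ for $z\in\beta$. The function $\val\Delta(u,\cdot)$ has a constant finite value $\nu$ on $\beta$, and on slightly larger balls, which still lie in $\Oo$. Let $C$ and $\kappa$ be given by Lemma \ref{hensel} for $\Omega=\Oo^m$. The bijections of that lemma show that
\begin{equation}\label{e:bad}
(u',\beta)\ \text{ is bad whenever }\ \val(u-u')>C\nu+\kappa,
\end{equation}
provided that $u'\in\Oo^{m-1}$ and that $\beta$ contains no root of $\Delta(u',\cdot)$. As $(0,\beta)$ is not bad, we get $\val u\le C\nu+\kappa$. The radius $r$ of $\beta$ satisfies $0<r\le C\nu+\kappa$. Indeed, otherwise $\pi$ would be definably trivial above $\{u\}\times\beta$, and $n(u,\beta)$ would have the maximal value $k$.

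Let $H$ be the convex subgroup of $\G$ generated by $\G(F)$ and $\nu$. It contains $r$ and $\val u$, and in particular it is nonzero. Fix $j$ with $\val u_j=\val u$.

\step{2}{A form which need not be monic}
Coarsen the valuation of $F(u)^\alg$ by $H$. The resulting valuation ring contains $F$ and the coordinates of $u$. Let $L_0$ be a maximal subfield of this ring containing $F$. It is algebraically closed and maps onto the residue field. So there is a tuple $u^0$ in $L_0$ with $\val(u-u^0)>H$. Note that $\val L_0^*\subset H$ and $u^0_j\ne0$.

By \eqref{e:bad} the pair $(u^0,\beta)$ is bad, and so is $(u^0/u_j^0,\beta/u_j^0)$. The ball $\beta/u^0_j$ is therefore definable over $F(u^0/u^0_j)^\alg$, and it contains a point of this field. (If the field is trivially valued, a closed ball definable over it is a point or $\Oo$.) Homogenizing an algebraic relation satisfied by this point, we obtain a form $Q$ over $F$ such that $Q(u^0,\cdot)$ is nonzero and has a root in $\beta\cap L_0$. Expanding around that root shows that
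\[
\mu:=\val Q(u^0\otimes p_\beta)\in H.
\]
On the other hand, $Q(u,\cdot)-Q(u^0,\cdot)$ has valuation $>H$ on $\beta$.

\step{3}{Perturbation}
Let $\delta=\deg\Delta$. For $\varepsilon\in F^*$ and an integer $l$ with $l\delta>\deg Q$, consider the monic form
\[
R=\varepsilon\Delta^l+u_j^{\,l\delta-\deg Q}\,Q.
\]
Two polynomials $f,g$ in one variable with $\val(f-g)(p_\beta)>\val g(p_\beta)$ have the same number of roots in $\beta$. Hence $R(u,\cdot)$ has a root in $\beta$ as soon as
\[
\val\varepsilon+l(\nu-\delta\val u)>\mu .
\]
If $\G(F)$ is cofinal in $H$, we fix $l$ and choose $\varepsilon$ accordingly. Otherwise $\nu>\G(F)$. In this case $\val u$ is bounded above by an element of $\G(F)$, for otherwise we would have $\val z=0$ on $\beta$, and $\nu=\val\Delta(o)$. So $\nu-\delta\val u>\nu/2$. The multiples of $\nu$ are cofinal in $H$, and we take $\varepsilon=1$ and $l$ large.
\end{proof}

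\section{Construction of unbranched covers}\label{s:constr}

\summary{We prove that every homogeneous cover becomes unbranched after composition with a finite endomorphism of affine space. The proof occupies \ref{ss:prep}--\ref{ss:end}. The consequence for projective varieties is drawn in \ref{ss:proj}.}

\subsection{Statement}

\begin{thm}\label{unbr}
Let $\pi:W\to\Aa^m$ be a homogeneous cover over a perfect valued field $F$. Let $\xi:W\to\G_\infty^r$ be an $\Oo^*$-invariant function, definable over $F^\alg\cup\G$, and let $e\ge1$ be an integer. There exist a homogeneous cover $\Pi:\Aa^m\to\Aa^m$ of degree divisible by $e$ and a standard flow, both over $F$, such that $\Pi\circ\pi$ is unbranched and its flow preserves $\xi$.
\end{thm}

We use induction on $m$; for $m=0$ the cone $W$ is a point and there is nothing to prove. For use in Section \ref{s:imag}, we fix a subfield $F_0\subset F$, the same at all stages of the induction.

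\subsection{Preparation}\label{ss:prep}
By quantifier elimination, $\xi$ is a function of the valuations of finitely many regular functions over $F^\alg$. Evaluating at $\lambda x$, with $\lambda$ generic in $\Oo^*$, we see that these functions may be replaced by their homogeneous components. Each component satisfies a homogeneous integral equation over the coordinate ring of $\Aa^m_F$. Let $g_1,\dots,g_s$ be the pullbacks to $W$ of the nonzero coefficients of these equations. Along a path on which all $\val g_j$ are constant, the valuation of each component takes finitely many values, so it is constant. It therefore suffices to preserve the functions $\val g_j$.

We compose $\pi$ with the map raising each coordinate to the power $e$; the condition on the degree may then be forgotten. We compose further with the cover $\theta$ of Lemma \ref{center}, taking for $Y$ the union of $\Br(\pi)$ and of the images of the zero sets of the $g_j$. Both maps are defined over $F_0$. After these changes, $o\notin\Br(\pi)$ and no $g_j$ vanishes above $o$. By the Nullstellensatz there is a monic form $\Delta$ over $F$, divisible by $z$ and vanishing on $\Br(\pi)$, such that each $g_j$ divides $\Delta\circ\pi$.

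Let $P$ be given by Proposition \ref{monic}, and consider the cover $\psi=(u,P)\circ\pi$. Fix a finite family $(\chi_i)$ of continuous, $\Oo^*$-invariant, $F$-definable functions $W\to\G_\infty$ which includes the $\val g_j$. This family may depend on $P$.

\subsection{The flow on the base}

\begin{lem}\label{base}
There exist a homogeneous cover $\pi':W'\to\Aa^{m-1}$ and an $\Oo^*$-invariant definable function $\xi':W'\to\G_\infty^{r'}$, both over $F$, with the following property. Let $\Pi'$ be a homogeneous cover such that $\Pi'\circ\pi'$ is unbranched and its flow preserves $\xi'$. Let $h'$ be the flow of $\Pi'$. Then, for all $u\in\Pi'^{-1}(\Oo^{m-1})$ and $\gamma\in\G_\infty$:
\begin{enumerate}
\item the function $t\mapsto N_\psi(h'_t(u)\otimes\eta_\gamma)$ is non-decreasing;
\item the set of values of each $\chi_i$ on $\psi^{-1}(h'_t(u)\otimes\eta_\gamma)$ does not depend on $t$.
\end{enumerate}
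\end{lem}

\begin{proof}
If $u=0$ the path $h'_t(u)$ is constant, so only $u\ne0$ matters. The finite sets $E(a,\gamma)=\psi^{-1}(a\otimes\eta_\gamma)$ form a definable family by Lemma \ref{isodef}.

Suppose $a_j=1$ for some $j$. By Fact \ref{fact}(5), $E(a,\gamma)\subset\dcl(F(a)^\alg,\gamma)$. Every element of $F(a)^\alg$ is an $F(a)$-multiple of a root of $R(a,T)$, for some $R\in F[u][T]$ with leading coefficient $1$. Inserting powers of $u_j$, we may take $R$ weighted homogeneous, with $T$ of positive weight. By compactness there are finitely many such polynomials $R_l$ such that, whenever some $a_j$ equals $1$, each element of $E(a,\gamma)$ is definable over $F$, $a$, $\gamma$ and the roots of the $R_l(a,T)$. We add to this list the polynomials $T^d-u_j$, where $d=\deg\pi$.

Let $W'$ be the variety of tuples consisting of $u$ and of an enumeration of the roots of each $R_l(u,T)$, with multiplicities. It is the reduction of a scheme finite and flat over $\Aa^{m-1}$. Giving $u$ the weight $d$, we get a homogeneous cover $\pi'$. A product $G$ of symmetric groups acts on $W'$, commutes with scaling, and is transitive on each fiber.

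For $a'\in W'$ above $a\ne0$, let $j$ be least with $a_j\ne0$, and let $\mu(a')$ be the first root of $T^d-a_j$. Then $\mu(\lambda a')=\lambda\mu(a')$. On the slice $\mu=1$, compactness provides an $F$-definable family of bijections
\[
\ell_{a',\gamma}:E(a,\gamma)\longrightarrow\{1,\dots,|E(a,\gamma)|\}.
\]
The action of $\lambda\in K^*$ on $W$ maps $E(a,\gamma)$ onto $E(\lambda^da,\gamma+d\deg P\cdot\val\lambda)$. We use it to extend $\ell$ equivariantly to all $a'$ with $a\ne0$. For $g\in G$, put $\sigma_g(a',\gamma)=\ell_{a',\gamma}\circ\ell_{ga',\gamma}^{-1}$. Since $\G$ is stably embedded and eliminates imaginaries, the function
\[
\gamma\longmapsto\Big(|E(a,\gamma)|,\ (\sigma_g(a',\gamma))_{g\in G},\ (\chi_i\circ\ell_{a',\gamma}^{-1})_i\Big)
\]
has a code $\xi'(a')\in\G_\infty^{r'}$, depending $F$-definably on $a'$. We set $\xi'=0$ above the origin. Then $\xi'$ is $\Oo^*$-invariant.

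Let $u'\in W'$ lie above $u$, and let $q_t$ be its trajectory under the flow of $\Pi'\circ\pi'$. It lies above $h'_t(u)$. Let $G_t$ be the stabilizer of $q_t$. By equivariance and the flow law, $G_t$ grows as $t$ decreases. Take a model $M$ containing the data and $a'\models q_t|M$, with image $a$. The conjugates of $a'$ over $M(a)$ are the points $ga'$ with $g\in G_t$. An automorphism over $M(a)$ taking $a'$ to $ga'$ acts on $E(a,\gamma)$ as $\ell_{ga',\gamma}^{-1}\circ\ell_{a',\gamma}$. By Lemma \ref{orbits}, $N_\psi(h'_t(u)\otimes\eta_\gamma)$ is therefore the number of orbits of the permutations $\sigma_g(a',\gamma)$, $g\in G_t$. Since $\xi'(a')=\xi'(u')$, these are the permutations $\sigma_g(u',\gamma)$, $g\in G_t$. This gives (1). Likewise, the set in (2) is $\chi_i(E(a,\gamma))=\chi_i(E(u,\gamma))$.
\end{proof}

We apply the induction hypothesis to $\pi'$, $\xi'$ and the integer $\deg P$. We obtain $\Pi'$ and a standard flow $\Phi'$, given by functions $s'_i$. As above, $h'$ denotes the flow of $\Pi'$. If $m>1$, we replace $P$ by a power, so that $\deg P=\deg\Pi'$. This does not affect Proposition \ref{monic}, and only rescales $\gamma$ in Lemma \ref{base}. We set
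\[
\Pi(u,z)=(\Pi'(u),P(u,z)),\qquad\phi=\Pi\circ\pi .
\]
As $P$ is monic, $\Pi$ is a homogeneous cover. By integrality, $\Pi^{-1}(\Oo^m)$ lies in a polydisc $\Omega=B(0,\omega)^m$ with $\omega\in\G(F)$.

\subsection{Choice of the speeds}
Set $U=\Pi'^{-1}(\Oo^{m-1})$. In the next two claims, $C_1$ and $C_2$ are positive integers, and $\kappa_1$ and $\kappa_2$ are non-negative elements of $\G(F)$. None of them depends on $u\in U$.

\begin{claimA}
For suitable $C_1$ and $\kappa_1$, the type $h'_t(u)$ concentrates on $\{a:\val(a-u)\ge(t-\kappa_1)/C_1\}$.
\end{claimA}

\begin{proof}[Proof of the claim]
Each coordinate $u_j$ satisfies an integral equation $R_j(\Pi'(u),u_j)=0$, and we may give these equations a common degree $C_1$. Let $t'\ge t$, and let $a$ realize $h'_{t'}(u)$. Then $\val(\Pi'(a)-\Pi'(u))\ge\min_is'_i(t)$. Hence $\val R_j(\Pi'(u),a_j)\ge t-\kappa_1$, for a suitable $\kappa_1$. So $a_j$ lies in the union of the closed balls of radius $(t-\kappa_1)/C_1$ around the roots of $R_j(\Pi'(u),\cdot)$. Any two of these balls are equal or disjoint. By continuity in $t'\in[t,\infty]$, the element $a_j$ lies in the one containing $u_j$.
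\end{proof}

\begin{claimB}
For suitable $C_2$ and $\kappa_2$ the following holds. Let $b\subset\Oo\smallsetminus\{0\}$ be a closed ball of finite radius $r$, and let $q\in\std D$, where $D=\{a\in U:\val(a-u)>C_2r+\kappa_2\}$. Then
\[
N_\psi(q\otimes p_b)=N_\psi(u\otimes p_b).
\]
Moreover, each preimage of $q\otimes p_b$ under $(u,P)$ has the form $q\otimes p_\beta$, with $\beta$ a closed ball.
\end{claimB}

\begin{proof}[Proof of the claim]
If $\kappa_2$ is large enough, then $\val(P(a,z)-P(u,z))>r$ for $a\in D$ and $z\in B(0,\omega)$. So the set $Z=\{z:P(a,z)\in b\}$ does not depend on $a\in D$. Further, over a model $M$ containing the data, $P(a,z)$ is generic in $b$ over $M(a)$ if and only if $P(u,z)$ is. This gives the second assertion.

For $z\in Z$ we have $\val P(u,z)<r$. As $P/\Delta$ is bounded on $\Omega$, the value $\val\Delta(u,z)$ is at most $r$ plus a constant. For $C_2$ and $\kappa_2$ large, Lemma \ref{hensel} therefore gives a definable bijection
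\[
D\times\pi^{-1}(\{u\}\times Z)\longrightarrow\pi^{-1}(D\times Z)
\]
over $D\times Z$. Under it, the points of $\psi^{-1}(q\otimes p_b)$ correspond to the types of pairs $(a,x)$ with $a\models q|M$ and $P(\pi(x))\models p_b|M(a)$. These are the types $q\otimes p$ with $p\in\psi^{-1}(u\otimes p_b)$.
\end{proof}

Put $C=C_1(C_2+1)$ and $\kappa=\kappa_1+\kappa_2$. Let $\Phi$ be the standard flow given by
\[
s_i(t)=s'_i(Ct)\quad(i<m),\qquad s_m(t)=t-\kappa .
\]
These choices ensure that
\begin{equation}\label{e:speed}
(Ct-\kappa_1)/C_1>C_2(t-\kappa)+\kappa_2\qquad\text{for }\kappa<t<\infty .
\end{equation}

\subsection{End of the proof}\label{ss:end}
Let $y=(y',y_m)\in\Oo^m$. Set $\gamma=\val y_m$, $t_1=\gamma+\kappa$ and $b_t=B(y_m,\max(\gamma,t-\kappa))$. Then $\Phi_t(y)=\Phi'_{Ct}(y')\otimes p_{b_t}$, and
\[
N_\phi(\Phi_t(y))=\sum_qN_\psi(q\otimes p_{b_t}),
\]
where $q$ runs over the distinct points $h'_{Ct}(u)$ with $u\in\Pi'^{-1}(y')$. As $t$ decreases, these points may merge but never separate. So the sum is non-decreasing on any interval on which each function
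\[
\nu_u(t)=N_\psi(h'_{Ct}(u)\otimes p_{b_t})
\]
is non-decreasing.

On $[0,t_1]$ we have $p_{b_t}=\eta_\gamma$, and Lemma \ref{base}(1) applies. On $(t_1,\infty]$ the ball $b_t$ does not contain $0$. By the two claims and \eqref{e:speed},
\[
\nu_u(t)=N_\psi(u\otimes p_{b_t})=\sum_\beta n(u,\beta),
\]
where $\beta$ runs over the maximal closed balls in $P(u,\cdot)^{-1}(b_t)$. Each of these balls maps onto $b_t$. So it contains no root of $P(u,\cdot)$, and for $t'\ge t$ it contains one of the balls attached to $t'$. By Proposition \ref{monic}, $\nu_u$ is non-decreasing on $(t_1,\infty]$. Lower semi-continuity of $N_\phi$ at $t_1$ now shows that $\phi$ is unbranched.

Let $h$ denote the flows of $\phi$ and of $\Pi$. Let $x\in W$ lie above $y$, and write $\pi(x)=(u,z)$. We record three properties.
\begin{enumerate}
\item[(A)] The projection of $h_t(u,z)$ to $\Aa^{m-1}$ is $h'_{Ct}(u)$. This follows from uniqueness of lifts.
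\item[(B)] For $t>t_1$ we have $h_t(u,z)=h'_{Ct}(u)\otimes p_\beta$, for a closed ball $\beta$ containing $z$. This follows from Claim 2, and from monotonicity, which gives $z\in\beta$.
\item[(C)] Each $\chi_i(h_t(x))$ is constant on $[0,t_1]$. Indeed it is continuous in $t$, and takes finitely many values there by Lemma \ref{base}(2).
\end{enumerate}
If $\gamma=\infty$, then $\val g_j(h_t(x))$ is constant by (C). If $\gamma<\infty$, write $P\circ\pi=g_jg_j'$. Along the trajectory of $x$, the valuations of $g_j$ and $g'_j$ are non-decreasing in $t$ and have sum $\gamma$, so both are constant. This proves Theorem \ref{unbr}. \qed

\subsection{Projective varieties}\label{ss:proj}
Let $\Sigma_n\subset\std{\Pp^n}$ be the image of the set of nonzero Gauss points of $\Aa^{n+1}$. Let $\trop:\std{\Pp^n}\to\G_\infty^{n+1}$ be given by the valuations of the coordinates; it is injective on $\Sigma_n$. A standard flow on $\Oo^{n+1}$ preserves $\{y:\val y=0\}$ and commutes with $\Oo^*$. So it induces a flow on $\Pp^n$, which we also call standard.

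\begin{thm}\label{proj}
Let $V\subset\Pp^N$ be a projective variety of pure dimension $n$ over a valued field $F$, and let $\xi:V\to\G_\infty^r$ be definable over $F^\alg\cup\G$. There exist a finite morphism $\phi:V\to\Pp^n$, a standard flow $\Phi$ on $\Pp^n$ and a monotone flow $h$ on $V$, all over $F$, such that $h$ preserves $\xi$ and
\[
\phi\circ h_t=\Phi_t\circ\phi,\qquad h_0(\std V)=\phi^{-1}(\Sigma_n).
\]
The set $\Upsilon=\phi^{-1}(\Sigma_n)$ is iso-definable, $\G$-internal and definably compact.
\end{thm}

\begin{proof}
We may assume $F$ is perfect. Indeed, passing to the perfect closure does not affect definability, and raising the coordinates of $\phi$ to a power of the characteristic turns one standard flow into another.

Let $W\subset\Aa^{N+1}$ be the cone over $V$, and let $\pi:W\to\Aa^{n+1}$ be given by a homogeneous system of parameters of equal degrees. Apply Theorem \ref{unbr} to the pullback of $\xi$, extended by $0$ at the vertex, together with the function $x\mapsto\val x$. We obtain an unbranched homogeneous cover $\phi$, which induces a finite morphism $V\to\Pp^n$.

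The set $S=\{x\in W:\val\phi(x)=0\}$ is stable under the flow, and the fibers of the surjection $S\to V$ are the orbits of $\Oo^*$. The flow commutes with $\Oo^*$ by uniqueness of lifts, so it descends to $V$. It remains continuous, because $\std S$ is definably compact and maps onto $\std V$. It is monotone, because $\val x$ is preserved.

Suppose $\phi(p)\in\Sigma_n$. Lift a realization of $p$ to $x\in S$, and let $\lambda$ be generic in $\Oo^*$. Then $\phi(\lambda x)$ realizes a Gauss point. So the type of $\lambda x$ is fixed by the flow, and so is $p$. The reverse inclusion is clear. Finally, $\Upsilon$ is iso-definable by Lemma \ref{isodef}, applied in the charts of $\Pp^n$. It is finite over $\Sigma_n$, and it is a continuous image of $\std V$.
\end{proof}

\section{Imaginary base sets}\label{s:imag}

\summary{In \ref{ss:indep} and \ref{ss:desc} we show that the flows of Section \ref{s:constr} descend to base sets containing lattices. Parameters from the residue field are treated in \ref{ss:res}.}

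\subsection{Independence of generic parameters}\label{ss:indep}
Let $F_0$ be a perfect valued field, let $\Lambda$ be a finite tuple of lattices, and set $A_0=\dcl(F_0,\Lambda)$. The bases of a lattice of rank $n$ form a torsor under $\mathrm{GL}_n(\Oo)$. The generic types of these torsors give an $A_0$-definable stably dominated type $\fq$ on tuples of bases of $\Lambda$. Fix $c\models\fq|A_0$, and let $F$ be the perfect closure of $F_0(c)$. Then $A_0\subset\dcl(F)$.

Call a model $M\supset A_0$ \emph{free} if $c\models\fq|M$. In this case $\G(M(c))=\G(M)$. If $c'$ is another realization of $\fq|A_0$, a superscript $c'$ denotes the corresponding conjugate of an object defined over $F$.

\begin{prop}\label{indep}
In Theorem \ref{unbr}, one can choose $\Pi$ so that its flow has the following property. For every free model $M$, every $v\in\Pi^{-1}(\Oo^m)$ with coordinates in $M$, and every $t\in[0,\infty]$ in $\G_\infty(M)$, the type $h_t(v)$ is $M$-definable.
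\end{prop}

\begin{proof}
We follow the induction of Section \ref{s:constr}. The two maps used in \ref{ss:prep} are defined over $F_0$, so their fibers above an $M$-definable type consist of $M$-definable types. We may therefore assume that this preparation has been made.

Once $P$ is chosen, define $\chi(v)=\val P^{c'}(v)$, where $c'\models\fq|A_0(v)$. This function is $A_0$-definable and $\Oo^*$-invariant, and it is continuous by Lemma \ref{generic}. By symmetry,
\begin{equation}\label{e:chi}
\chi(p)=\val P(p)\qquad\text{if $p$ is defined over a free model.}
\end{equation}
We include $\chi\circ\pi$ among the $\chi_i$, and we choose $\Pi'$ with the property of the proposition, by induction. When $P$ is replaced by a power, we replace $\chi$ by the corresponding multiple.

Let $v=(u,z)$, and let $\gamma$ and $t_1$ be as in \ref{ss:end}. If $t>t_1$, then $h_t(v)$ is $M$-definable by (B), since the radius of $\beta$ lies in $\G_\infty(M)$. By \eqref{e:chi}, $\chi(h_t(v))=\gamma$ for all $t>t_1$ in $\G(M)$. The function $t\mapsto\chi(h_t(v))$ is continuous and definable over $\G(M)$. So it also takes the value $\gamma$ at $t_1$. (If $t_1=\infty$, this is \eqref{e:chi} for $v$ itself.) By (C), it equals $\gamma$ on $[0,t_1]$.

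Now let $t\le t_1$, and let $(a,z')\models h_t(v)|M(c)$. By (A) and the choice of $\Pi'$, the tuple $a$ realizes an $M$-definable stably dominated type over $M(c)$. By symmetry, $M'=M(a)^\alg$ is free. Over $M'(c)^\alg$, the element $z'$ is generic in a closed ball $\beta$ which $P(a,\cdot)$ maps onto $B(0,\gamma)$. In particular $\beta$ contains a root of $P(a,\cdot)$. By transitivity, $\tp(z'/M')$ is stably dominated. So it is the generic type of an $M'$-definable closed ball $\beta^*\supset\beta$. Since $\chi$ is $A_0$-definable, \eqref{e:chi} gives
\[
\val P(a\otimes p_{\beta^*})=\chi(a\otimes p_{\beta^*})=\chi(a,z')=\gamma=\val P(a\otimes p_\beta).
\]
The generic valuation of $P(a,\cdot)$ decreases strictly when a ball containing one of its roots is enlarged. Hence $\beta=\beta^*$. By symmetry, $c\models\fq|M'(z')$. By symmetry again, $(a,z')$ realizes over $M(c)$ the $M$-definable extension of $\tp(a,z'/M)$. This extension is therefore $h_t(v)$.
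\end{proof}

\subsection{Descent}\label{ss:desc}
Carry out the proof of Theorem \ref{proj} for $V=\Pp^N$, starting from a cover $\pi$ defined over $F_0$, and choosing $\Pi$ as in Proposition \ref{indep}. Let $\phi$, $h$ and $\Upsilon$ be the result.

\begin{prop}\label{descent}
There is an $A_0$-pro-definable monotone flow $\bar h$ on $\Pp^N$ such that
\begin{equation}\label{e:bar}
\bar h_t(p)=h_t^{c'}(p)
\end{equation}
for all $t$, whenever $p$ is defined over a model $M\supset A_0$ and $c'\models\fq|M$. Its final image $\bar\Upsilon$ is a definable subset of $\Upsilon$, and each point of $\bar\Upsilon$ is defined over a free model. Moreover $\bar\Upsilon$ is $A_0$-definably homeomorphic to a definable subset of $\G_\infty^w$, for some finite $A_0$-definable set $w$.
\end{prop}

\begin{proof}
Let $x\in\Pp^N(M)$, $t\in\G_\infty(M)$ and $c'\models\fq|M$. Since $\G(M(c'))=\G(M)$, the point $x$ has a representative over $M$ in the set $S^{c'}$ of \ref{ss:proj}. By Proposition \ref{indep}, and because $\pi$ is defined over $F_0$, the type $h_t^{c'}(x)$ is $M$-definable. So it depends neither on $c'$ nor on $M$, and we call it $\bar h_t(x)$. As $\fq$ is definable, $\bar h$ is $A_0$-pro-definable.

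If $x\models p|M(c')$, then $c'\models\fq|M(x)^\alg$ by symmetry. This gives \eqref{e:bar} for $t\in\G_\infty(M)$, and then for all $t$, since $c'\models\fq|M(t)$. The flow law and monotonicity follow from \eqref{e:bar}.

For continuity, let $(t,p)$ and a basic open neighborhood $O$ of $\bar h_t(p)$ be defined over $M$. There is a basic open neighborhood of $(t,p)$ which $h^{c'}$ maps into $O$. This inclusion can be tested on simple points, so the neighborhood can be chosen over the model $M(c')^\alg$. By Lemma \ref{generic}, its $M$-points are the $M$-points of an $M$-definable open set. By \eqref{e:bar}, $\bar h$ maps these points, and hence the whole open set, into $O$.

Let $\tau(p)=\trop(\phi^{c'}(p))$, with $c'$ generic over $p$; the function $\tau$ is $A_0$-definable. Any finitely many points of $\bar\Upsilon$ with the same image under $\tau$ lie in one fiber of $\phi^{c'}$, for $c'$ generic over them. So $\tau$ has finite fibers on $\bar\Upsilon$, and each $p\in\bar\Upsilon$ is defined over $\acl(A_0,\tau(p))$. As $c$ realizes $\fq$ over this set, $p$ is defined over a free model. By \eqref{e:bar}, $\bar\Upsilon\subset\Upsilon$. Being the image of the strict pro-definable set $\std{\Pp^N}$ under $\bar h_0$, the set $\bar\Upsilon$ is a definable subset of $\Upsilon$, and it is definably compact.

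Choose forms $f_i$ over $F^\alg$ whose valuations separate the points of $\Upsilon$. The type of their coefficients over $\acl(A_0)$ is stably dominated. Let $\alpha_i$ be the generic value of $\val f_i$ along this type. It is an $\acl(A_0)$-definable function, continuous by Lemma \ref{generic}. It agrees with $\val f_i$ at the points defined over $\acl(A_0\cup\G)$, hence on $\bar\Upsilon$. Let $w$ be the set of codes of the conjugates of the $\alpha_i$ over $A_0$. These conjugates define a continuous $A_0$-definable injection $\bar\Upsilon\to\G_\infty^w$, and we conclude by Fact \ref{fact}(2).
\end{proof}

\subsection{Parameters from the residue field}\label{ss:res}

\begin{lem}\label{residue}
Let $F$ be a valued field, and let $\zeta:\Pp^N\to\G_\infty^r$ be definable over $F\cup\kk$. There are finitely many forms over $F$ with the following property. If a monotone flow $h$ preserves their valuations, then for all $p$ and all $t_0>0$, the function $\zeta(h_t(p))$ is constant on some interval $(t',t_0]$ with $t'<t_0$.
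\end{lem}

\begin{proof}
Let $\alpha\in\Oo^s$ lift the parameters from $\kk$. By quantifier elimination, there are polynomials $f_i(x,Y)$ over $F$, homogeneous in $x$, and a function $\Xi$, such that $\zeta(x)=\Xi((\val f_i(x,b))_i)$ whenever $\res b=\res\alpha$. Write
\[
f_i(x,\alpha+Y)=\sum_\nu f_{i,\nu}(x)Y^\nu .
\]
Let $\mu_i(x)=\min_\nu\val f_{i,\nu}(x)$, and let $J_i(x)$ be the set of $\nu$ attaining the minimum.

The Gauss norm is invariant under translation by $\alpha$. So $\mu_i(x)$ is also the least valuation of a coefficient of $f_i(x,Y)$. These coefficients are forms in $x$ over $F$, and we take them as the forms in the statement. Then $\mu_i$ is constant along trajectories. The functions $\val f_{i,\nu}(h_t(p))$ are continuous, non-decreasing in $t$, and bounded below by $\mu_i(p)$. Hence $J_i(h_t(p))$ is constant on some interval $(t',t_0]$.

It remains to see that the $\mu_i$ and $J_i$ determine $\zeta$. Given two points $x$ and $x'$, let $b$ be generic over them in the polydisc around $\alpha$ of a sufficiently small valuative radius $\varepsilon>0$. Then
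\[
\val f_i(x,b)=\mu_i(x)+\varepsilon\min\{|\nu|:\nu\in J_i(x)\},
\]
and likewise for $x'$.
\end{proof}

\section{The main theorem}\label{s:main}

\summary{We state the main theorem in \ref{ss:stat} and prove it in \ref{ss:pf}. In \ref{ss:sharp} we show that its hypothesis on the base set is necessary.}

\subsection{Statement}\label{ss:stat}
Let $A$ be any small definably closed set, possibly containing imaginaries, and let $F_0$ be its field part. We denote by $A^\circ$ the set of elements of $A$ which are algebraic over $F_0$ together with the lattices belonging to $A$. Since $\G$ is the sort of lattices of rank one, $A^\circ=A$ whenever $A$ is generated by elements of $K$ and $\G$, which is the case treated in \cite{HL}. Recall that $X^\#\subset\std X$ is the set of strongly stably dominated types.

\begin{thm}\label{main}
Let $V\subset\Pp^N$ be a quasi-projective variety over $F_0$. Let $X$ be an $A$-definable subset of $V\times\G_\infty^\ell$, and let $\xi_i:X\to\G_\infty$ be finitely many $A$-definable functions. Assume one of the following:
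\begin{enumerate}
\item[(a)] $X$ and the $\xi_i$ are $A^\circ$-definable;
\item[(b)] $\std X$ is closed in $\std V\times\G_\infty^\ell$, and the $\xi_i$ are continuous on $\std X$.
\end{enumerate}
Then there is an $A^\circ$-pro-definable monotone flow on $\Pp^N$ whose product with the identity of $\G_\infty^\ell$ restricts to a flow
\[
h:[0,\infty]\times\std X\longrightarrow\std X
\]
preserving the $\xi_i$. Its final image $\Upsilon_X$ is iso-definable, and is $A$-definably homeomorphic to a definable subset of $\G_\infty^w$, for some finite $A$-definable set $w$.

The following properties can be obtained at the same time.
\begin{enumerate}
\item The flow on $\Pp^N$ commutes with a given finite subgroup of $\mathrm{GL}_{N+1}$ defined over $F_0$.
\item For every Zariski open subset $U$ of $V$, it maps $\std U$ into itself.
\item Each $h_t$ maps $X^\#$ into itself.
\item Every point of $\Upsilon_X$ is the image of a simple point under $h_0$.
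\item Assume $\ell=0$ and $X=V$. For each of finitely many given closed irreducible subvarieties $Y\subset V$ over $F_0^\alg$, the set $\Upsilon_X\cap\std Y$ has pure dimension $\dim Y$.
\end{enumerate}
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}
\item An action of a finite algebraic group on $V$ becomes linear in a suitable projective embedding, and condition $(*)$ of \cite{HL} is the case $s=0$ of the flow law. So Theorem \ref{main} contains every clause of \cite[Theorem 11.1.1]{HL}.
\item The interval cannot be shortened. On a closed interval with endpoints in $\G$, a continuous definable function which takes the value $\infty$ is constant. So no simple point of $V$ can move along such an interval.
\end{enumerate}
\end{rem}

\subsection{Proof of Theorem \ref{main}}\label{ss:pf}
For $x\in\Pp^N$, the fiber $X_x\subset\G_\infty^\ell$ and the functions $\xi_i(x,\cdot)$ are coded by a tuple $\zeta(x)\in\G_\infty^r$. The function $\zeta$ is $A$-definable, and it is $A^\circ$-definable in case (a). Whether $(p,\gamma)$ lies in $\std X$, and the values $\xi_i(p,\gamma)$, depend only on $\zeta(p)$ and $\gamma$.

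In case (a), choose a finite tuple $\Lambda$ of lattices in $A$ such that $\zeta$ is definable over $\acl(F_0,\Lambda)$. In case (b), elimination of imaginaries \cite{HHM} allows us to choose it so that $\zeta$ is definable over $F_0$, $\Lambda$ and finitely many elements of the spaces $\Lambda_j/\mathcal M\Lambda_j$. Let $A_0$, $\fq$, $c$ and $F$ be as in \ref{ss:indep}, with $c\models\fq|A$. Then $\zeta$ is definable over $F^\alg$ in case (a), and over $F\cup\kk$ in case (b).

We apply \ref{ss:desc}, with $\pi$ given by a homogeneous system of parameters, of equal degrees, of the ring of invariants of the group in (1). We ask that the flow over $F$ preserve the characteristic functions of $V$ and of the subvarieties in (5). We also ask that it preserve $\zeta$ in case (a), and the valuations of the forms of Lemma \ref{residue} in case (b). Let $\bar h$ be the flow of Proposition \ref{descent}. In \eqref{e:bar} we may take $M\supset A$, so that $c'$ and $c$ are conjugate over $A$. Hence $\bar h$ preserves $V$ and the given subvarieties. It preserves $\zeta$ in case (a), and it satisfies the conclusion of Lemma \ref{residue} in case (b).

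In case (a), it follows at once that $\std X$ and the $\xi_i$ are preserved. In case (b), let $(p,\gamma)\in\std X$. The set of $t$ with $(\bar h_t(p),\gamma)\in\std X$ is definable and closed. It contains $\infty$, and it contains a left neighborhood of each of its nonzero elements. So it is all of $[0,\infty]$. The function $\xi_i(\bar h_t(p),\gamma)$ is continuous, definable, and constant on a left neighborhood of each point, so it is constant.

In both cases we obtain a flow $h$ on $X$, with final image $\Upsilon_X=\std X\cap(\bar\Upsilon\times\G_\infty^\ell)$. Proposition \ref{descent} gives the required embedding.

Property (1) follows from Lemma \ref{paths}(3) and \eqref{e:bar}. Property (2) follows from monotonicity: a form which does not vanish at $p$ does not vanish at $\bar h_t(p)$. For (3), the generic type of a polydisc is strongly stably dominated. By \cite[Lemma 8.1.4]{HL}, this property is preserved by images, by preimages under finite maps, and by canonical extensions of maps with strongly stably dominated values. For (4), let $p$ be defined over a model $M\supset A$ and let $a\models p|M$. Then $h_0(a)$ is definable over $M\cup\G(M(a))$, hence over $M$. So $h_0(a)=h_0(p)$.

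It remains to prove (5). Let $m=N+1$. Unwinding the induction of Section \ref{s:constr}, we find that the coordinates of $\phi$ have the form $\phi_i=P_i\circ\varpi_i$, where $P_i$ is a monic form on $\Aa^i$ and $\varpi_i:\Aa^m\to\Aa^i$ is defined over $F_0$. The map $\varpi_m$ is finite, and $\varpi_{i-1}$ is obtained from $\varpi_i$ by dropping the last coordinate and composing with a finite map. Let $\chi_i$ now denote the generic value of $\val\phi_i^{c'}$. By \eqref{e:bar}, the differences $\chi_i-\chi_j$ are preserved by $\bar h$ wherever they are defined.

Let $Z$ be the cone over the closure of $Y$, and let $Z_i$ be the closure of $\varpi_i(Z)$, with $Z_0$ a point. The set $I$ of indices with $\dim Z_i>\dim Z_{i-1}$ has $\dim Y+1$ elements. For $i\in I$, the variety $Z_i$ is invariant under translation of the last coordinate. There is a dense open subset $Y'\subset Y$ above which the $\chi_i$, $i\in I$, are finite and the maps $\std Z\to\std{Z_i}$ are open. For the latter, use generic Noether normalization and Fact \ref{fact}(3).

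By \cite[\S8.3]{HL}, the dimension of $\bar\Upsilon\cap\std Y$ is at most $\dim Y$. Suppose that it has a nonempty definable open subset $O$ of smaller dimension. The preimage of $O$ under $\bar h_0$ is open in $\std Y$, so it contains a simple point of $Y'$. By (2), $O$ meets $\std{Y'}$. After shrinking $O$, we may assume that $O\subset\std{Y'}$ and, by cell decomposition, that a nontrivial relation
\[
\sum_{i\in I}e_i\chi_i=\text{constant},\qquad e_i\in\mathbb Q,\quad\sum_{i\in I} e_i=0,
\]
holds on $O$. It then holds on the open set $\bar h_0^{-1}(O)\cap\std{Y'}$.

Let $i$ be the largest index with $e_i\ne0$. As in \ref{ss:proj}, lift a point of $O$ to a point $\tilde p\in\std Z$ lying above a Gauss point. It is defined over a free model. The relation involves only functions which factor through $\varpi_i$, so it holds on a neighborhood of $\varpi_i(\tilde p)$ in $\std{Z_i}$. If $(a,z)$ realizes $\varpi_i(\tilde p)$, then $z$ is generic in a closed ball containing a root of $P_i(a,\cdot)$. Enlarging this ball gives a path in $\std{Z_i}$ starting at $\varpi_i(\tilde p)$, whose points are defined over free models. Along it the $\chi_j$ with $j<i$ are constant, while $\chi_i=\val P_i$ is strictly monotone. This contradicts the relation, and ends the proof. \qed

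\subsection{The condition on the base set}\label{ss:sharp}
By an \emph{$A$-retraction} of $\std X$ we mean an $A$-pro-definable deformation retraction, on any generalized interval, whose image is $A$-definably homeomorphic to a definable subset of $\G_\infty^w$, for a finite $A$-definable set $w$.

\begin{thm}\label{sharp}
Let $A$ be a definably closed base set.
\begin{enumerate}
\item Let $V$ be a quasi-projective variety over $F_0$. An $A$-definable function $\xi:V\to\G_\infty$ is preserved by some $A$-retraction of $\std V$ if and only if it is $A^\circ$-definable.
\item The conclusion of \cite[Theorem 11.1.1]{HL} holds for all $A$-definable sets $X$ and functions $\xi_i$ if and only if $A=A^\circ$.
\end{enumerate}
\end{thm}

\begin{proof}
In both statements, sufficiency is case (a) of Theorem \ref{main}.

Suppose $\xi$ is preserved by an $A$-retraction. Then $\xi$ factors through a continuous $A$-pro-definable map $\beta:\std V\to\G_\infty^w$. By density of simple points, $\beta$ is the canonical extension of its restriction to $V$. The coordinates of $\beta$, arranged in increasing order, are continuous $A$-definable functions. By case (b) of Theorem \ref{main}, they are preserved by an $A^\circ$-pro-definable flow $h$ on $V$. Along a trajectory, $\beta$ takes finitely many values, so it is constant. Hence $\xi=\xi\circ h_0$.

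By Proposition \ref{descent}, the final image of $h$ embeds in some $\G_\infty^r$ over $\acl(A^\circ)$. The restriction of $\xi$ to it becomes an $\acl(A)$-definable function on a subset of $\G_\infty^r$. Such a function is definable over $\G(\acl(A))=\G(A)\subset A^\circ$. So the code of $\xi$ lies in $\acl(A^\circ)\cap A=A^\circ$. This proves (1).

Every element of $A$ is interdefinable with the code of a definable subset of an affine space. Applying (1) to the valuation of the characteristic function of this subset gives (2).
\end{proof}

\begin{example}
Some hypothesis on $X$ is needed even when there are no functions to preserve. Let $M$ be a model, let $\alpha\in\kk$ be transcendental over its residue field, and set $A=\dcl(M,\alpha)$ and $X=\res^{-1}(\alpha)$. Since $\G(A)\ne0$, the image of an $A$-retraction of $\std X$ would have an $\acl(A)$-definable point. This would be the generic type of a closed ball contained in $X$. All elements of $X$ have the same type over $A$. So the finitely many conjugates of this closed ball would cover the open ball $X$, which is impossible.
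\end{example}

\section{Applications to Berkovich spaces}\label{s:berk}

\summary{We deduce that the analytification of a projective variety of pure dimension flows onto the preimage of the toric simplex under a finite morphism.}

\subsection{Flows on analytifications}
Let $F$ be a complete non-archimedean field, possibly trivially valued. For a form $f$ of degree $d$, let $\|f\|=|f|/\max_i|x_i|^d$, a continuous function on $(\Pp^N)^\an$. We keep the notation $\Sigma_n$ for the simplex of Gauss points of $(\Pp^n)^\an$.

\begin{thm}
Let $V\subset\Pp^N$ be a projective variety of pure dimension $n$ over $F$, and let finitely many semi-algebraic subsets of $V^\an$ be given. There exist a finite morphism $\phi:V\to\Pp^n$ and a continuous map $\mathbf h:[0,\infty]\times V^\an\to V^\an$, preserving each of the given subsets, such that:
\begin{enumerate}
\item $\mathbf h_\infty=\mathrm{Id}$ and $\mathbf h_s\circ\mathbf h_t=\mathbf h_{\min(s,t)}$;
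\item $\|f\|(\mathbf h_t(x))\ge\|f\|(x)$ for every form $f$;
\item the image of $\mathbf h_0$ is $\phi^{-1}(\Sigma_n)$, which is homeomorphic to a finite simplicial complex;
\item the fibers of $\mathbf h_0$ are the connected components of the fibers of $\trop\circ\phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{proj} to the valuations of the characteristic functions of the given sets, which are definable over $F\cup\mathbb R$. Let $L=F^{max}$ be the maximally complete algebraically closed extension of $F$, with value group $\mathbb R$, considered in \cite[\S14.1]{HL}. By \cite[Proposition 14.1.3 and Corollary 14.1.6]{HL}, the flow $h$ descends along the surjection $\std V(L)=V_L^\an\to V^\an$ to a deformation retraction $\mathbf h$ onto the image of $\Upsilon(L)$. Properties (1) and (2) descend with it.

If $x\in V^\an$ lies above a Gauss point, then it lifts to a point of $V_L^\an$ above the corresponding Gauss point over $L$. So the image of $\Upsilon(L)$ is $\phi^{-1}(\Sigma_n)$. As in \cite[\S14.2]{HL}, it is the quotient of a compact polyhedron by a finite Galois group, hence is homeomorphic to a finite simplicial complex.

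Finally, each fiber of $\trop\circ\phi$ is a finite disjoint union of fibers of $\mathbf h_0$. These are closed, and they are path connected by (1).
\end{proof}

\end{document}
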